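\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\sd}{\mathsf d}
\newcommand{\sW}{\mathsf W}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Optimal Gromov--Wasserstein Plans Are Generically Not Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optimal transport with quadratic cost between absolutely continuous measures is solved by a map. Whether the same holds for Gromov--Wasserstein (GW) alignment is a question that goes back to Sturm. We show that it does not. For the $L^2$ distortion of Euclidean distances, and also of squared distances, there is an open and dense set of pairs of densities on $\R^d$ for which no optimal plan is induced by a map in either direction. This holds in every dimension and shows that the two-map theorem of Dumont, Lacombe, and Vialard is sharp. For unsquared distances and $d\ge2$, no fixed number of maps suffices, either for smooth Euclidean densities or for closed Riemannian manifolds with their volume measures. The proofs reduce GW to a transport problem with an unknown cost and establish a mass-splitting estimate that is uniform over semi-dual potentials and stable under nonsmooth perturbations of the cost. We also show that for squared distances there is no optimal map from the exponential distribution to the Gaussian.
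\end{abstract}
\maketitle

\section{Introduction}

Optimal transport (OT) matches two distributions using a cost between their points. Gromov--Wasserstein (GW) alignment \cite{Memoli,Sturm} needs no such cost and seeks a matching that distorts internal distances as little as possible. For metric measure spaces $(\cX,\sd_\cX,\mu)$ and $(\cY,\sd_\cY,\nu)$, the $(p,q)$-GW problem is to minimize
\begin{equation}\label{eq:J}
J(\pi)\coloneqq\iint\big|\sd_\cX(x,x')^q-\sd_\cY(y,y')^q\big|^p\,d\pi(x,y)\,d\pi(x',y')
\end{equation}
over couplings $\pi$ of $\mu$ and $\nu$. The two main instances are $(p,q)=(2,1)$, which is Sturm's $L^2$-distortion distance, and $(p,q)=(2,2)$, which is the usual choice in statistics and machine learning.

Much of OT theory rests on the theorems of Brenier \cite{Brenier} and McCann \cite{McCann}. On Euclidean space or a closed Riemannian manifold, the optimal plan for the quadratic cost is induced by a map whenever the source is absolutely continuous. Sturm \cite[Challenge 3.6]{Sturm} asked for a GW counterpart. We consider the question in the following form, known as the Monge problem for GW:
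\begin{quote}
\emph{Given smooth spaces of the same dimension with absolutely continuous measures, is some minimizer of \eqref{eq:J} induced by a map?}
\end{quote}
The strongest general result we know of is due to Dumont, Lacombe, and Vialard \cite{DLV}. For $(p,q)=(2,2)$ and compactly supported Euclidean densities, they show that some optimal plan is concentrated on two graphs. Their one-dimensional numerical experiments suggest that one graph is not enough. To our knowledge this has not been proved, and the question has also remained open for $(p,q)=(2,1)$.

\subsection{Contributions}
We answer the question in the negative. Say that a plan has $k$ \emph{branches} if a set of source points of positive measure is split among $k$ disjoint target regions. Such a plan is not concentrated on $k-1$ graphs. We prove the following.
\begin{enumerate}
\item \emph{Maps fail generically.} Let $(p,q)=(2,1)$ or $(2,2)$, and $d\ge1$. For an open and dense set of pairs of densities on $\R^d$, in the $L^1$ metric weighted by the relevant moment, every optimal plan has two branches in each direction (Theorem~\ref{thm:generic}).
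\item \emph{The number of branches is unbounded.} Smooth Euclidean counterexamples exist for all $p\ge2$ and $q\ge1$. If $d\ge2$ and $q$ is not an even integer, they exist with any prescribed number of branches (Theorem~\ref{thm:many}).
\item \emph{Volume measures do not help.} For $p=2$ and any $q\ge1$, $d\ge2$, and $k$, there are closed Riemannian $d$-manifolds such that every optimal plan between their normalized volumes has $k$ branches (Theorem~\ref{thm:riem}).
\end{enumerate}
Proposition~\ref{prop:example} adds an explicit log-concave example.

Our strategy resembles the one that Wang and Goldfeld \cite{WG} use for neural estimation of entropic GW, building on the variational formula of \cite{ZGMS}. They replace GW by a transport problem whose cost is unknown, pass to the semi-dual so that one potential remains, and use estimates that come from the cost alone and hold uniformly over the unknown cost. We use a similar reduction to study the structure of unregularized plans. The uniform estimate we need is new (Lemma~\ref{lem:common}). It says that if the $x$-gradient of the cost takes the same value at $k$ nondegenerate target points, then for \emph{every} potential, many points near these $k$ targets share their minimizer in the $c$-transform. We therefore never need to compute an optimal plan or prove regularity of a potential.

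\subsection{Related Literature}
Optimal GW maps are known to exist in several special cases. These include rotationally invariant densities with $(p,q)=(2,2)$ \cite{Sturm}, pairs satisfying the sufficient conditions of \cite{VayerThesis,DLV}, and the inner product variant of the problem \cite{DLV}. Optimality of permutations in the discrete setting is discussed in \cite{Vayer}. M\'emoli and Needham \cite{MN} showed that for compact nonatomic spaces the infimum over maps equals the minimum over plans, so the issue is attainment. Beinert, Heiss, and Steidl \cite{BHS} used configurations with separated scales to show that monotone matchings on the line can be suboptimal. Our constructions also separate scales. Variational formulas for unsquared distances appear in \cite{HFV,LOW}.

In linear OT, mass splitting caused by a non-injective cost gradient was exhibited by Gangbo and McCann \cite{GM} for measures on convex hypersurfaces. Moameni \cite{Moameni} bounded the number of graphs by the multiplicity of that gradient, and Theorem~\ref{thm:OT} is a local converse to this bound. Its proof adapts the sliding-paraboloid form of the Alexandrov--Bakelman--Pucci (ABP) argument \cite{CC,Savin}. The additional difficulty in GW is that the cost depends on the optimal plan and need not be smooth.

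\section{Background and Preliminaries}

\subsection{Notation}
Throughout, $p\ge2$, $q\ge1$, and $H(t)\coloneqq|t|^p$, so $H$ is $C^2$ and strictly convex. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm, $e_i$ for the standard basis vectors, and $B(L)$ for the closed ball of radius $L$ about the origin. The Lebesgue measure of a set $N$ is $|N|$, and $\sW_{pq}$ is the Wasserstein distance of order $pq$. The constant $C$ may change from line to line.

Let $\pi(dx,dy)=\mu(dx)\pi_x(dy)$ be a probability measure on $\cX\times\cY$. It has \emph{$k$ branches} if there are disjoint Borel sets $V_1,\dots,V_k\subset\cY$ such that
\[
\mu\big(\{x:\ \pi_x(V_j)>0\text{ for all }j\}\big)>0 .
\]
Thus ``$k$ branches'' always means at least $k$.

\subsection{Optimal Transport}
Let $U,V$ be compact and $c$ continuous on $U\times V$. A measure $\pi$ is \emph{$c$-optimal on $U\times V$} if its restriction to $U\times V$ minimizes the integral of $c$ among measures with the same marginals as that restriction. The semi-dual problem then has a continuous solution $\varphi:U\to\R$ \cite[Chapter 1]{Santambrogio}, and
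\begin{equation}\label{eq:semidual}
x\in\operatorname*{argmin}_{U}\big(c(\cdot,y)-\varphi\big)\qquad\text{for all }(x,y)\in\spt(\pi|_{U\times V}).
\end{equation}

\subsection{Gromov--Wasserstein Distance}
Our spaces are compact manifolds, or $\R^d$ with measures of finite $pq$-th moment. In both cases \eqref{eq:J} has a minimizer \cite{Memoli,Sturm}. To a plan $\pi$ we associate the continuous cost
\[
c_\pi(x,y)\coloneqq\int H\big(\sd_\cX(x,x')^q-\sd_\cY(y,y')^q\big)\,d\pi(x',y').
\]
The following first-order condition is standard (cf.\ \cite{DLV}). We recall its proof in Appendix~\ref{app}.

\begin{lemma}[Linearization]\label{lem:lin}
An optimal GW plan $\pi$ is $c_\pi$-optimal on every product of compact sets. In particular, for all $(x,y),(\tilde x,\tilde y)\in\spt\pi$,
\begin{equation}\label{eq:mono}
c_\pi(x,y)+c_\pi(\tilde x,\tilde y)\le c_\pi(x,\tilde y)+c_\pi(\tilde x,y).
\end{equation}
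\end{lemma}

For $(p,q)=(2,2)$ and centered Euclidean marginals, expanding the square gives
\begin{equation}\label{eq:quad}
J(\pi)=C_{\mu,\nu}-4\int\|x\|^2\|y\|^2d\pi-8\|\bM_\pi\|_{\mathrm F}^2,\qquad \bM_\pi\coloneqq\int xy^\intercal d\pi,
\end{equation}
where $C_{\mu,\nu}$ depends only on the marginals. Up to functions of one variable, $c_\pi$ equals $-2\|x\|^2\|y\|^2-8x^\intercal\bM_\pi y$. After rescaling, this is the family of costs in \cite{ZGMS,WG}.

We also use the usual stability of optimal plans on $\R^d$. If $\mu_n\to\alpha$ and $\nu_n\to\beta$ in $\sW_{pq}$, any sequence of couplings of $(\mu_n,\nu_n)$ has a $\sW_{pq}$-convergent subsequence, and limits of optimal plans are optimal. Indeed, $J$ is $\sW_{pq}$-continuous, and by gluing every coupling of $(\alpha,\beta)$ is a limit of couplings of $(\mu_n,\nu_n)$.

\section{Branching of Optimal Transport Plans}

This section gives a local criterion for branching in linear OT. Both spaces are $d$-dimensional manifolds. Balls, convexity, and Lebesgue measure refer to fixed coordinates around the points involved.

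\subsection{Folds and Rough Perturbations}

\begin{definition}[Fold]
A cost $c_0$ has a \emph{$k$-fold} at $(x_0;y_1,\dots,y_k)$ if the $y_j$ are distinct, $c_0$ is $C^2$ near each $(x_0,y_j)$, the gradients $\nabla_xc_0(x_0,y_j)$ all coincide, and the matrices $\bB_j\coloneqq\nabla^2_{xy}c_0(x_0,y_j)$ are invertible.
\end{definition}

Given a fold, set
\[
\sigma\coloneqq\min_j\|\bB_j^{-1}\|^{-1},\qquad
\Lambda\coloneqq\max_j\big\|\nabla^2_{xx}c_0(x_0,y_j)-\nabla^2_{xx}c_0(x_0,y_1)\big\|,
\]
and fix any $\theta>0$ with $16\theta\Lambda\le\sigma$. For small $s>0$, let $U$ be the closed ball of radius $\theta s$ about $x_0$, and $V_j$ the closed ball of radius $s$ about $y_j$. Let $U'$ and $V_j'$ be the concentric open balls of twice these radii, and put $V=\bigcup_jV_j$ and $V'=\bigcup_jV_j'$.

The cost $c_\pi$ contains distance functions with kinks, so we must allow perturbations that are not small in $C^2$.

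\begin{definition}[Small perturbation]\label{def:small}
A continuous function $r$ on $U'\times V'$ is \emph{$\delta$-small} if:
\begin{enumerate}
\item[(a)] $r(\cdot,y)$ is $\delta$-Lipschitz for every $y$;
\item[(b)] $|r(x,y)-r(x,\tilde y)-r(\tilde x,y)+r(\tilde x,\tilde y)|\le\delta\|x-\tilde x\|\|y-\tilde y\|$ whenever $y,\tilde y$ lie in the same $V_j'$;
\item[(c)] there is one convex $\delta$-Lipschitz function $F$ on $U'$ such that $r(\cdot,y)+F$ is convex for every $y$.
\end{enumerate}
\end{definition}

The constants $\delta$ add under sums and under integration against positive measures. A function of $y$ alone is $0$-small, and a function of $C^2$ norm at most $\delta$ is $C\delta$-small.

\subsection{Branching Guarantee}

\begin{theorem}[Folds force branching]\label{thm:OT}
Let $c_0$ have a $k$-fold. For every sufficiently small $s$ there is $\delta>0$ with the following property. Suppose that a probability measure $\pi$ is $c$-optimal on $U\times V$ and that
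\begin{enumerate}
\item[(i)] $c(x,y)=c_0(x,y)+r(x,y)+h(x)$ on $U'\times V'$, where $r$ is $\delta$-small and $h$ is continuous;
\item[(ii)] every Borel set $N\subset V$ with $\pi(U\times N)=0$ has $|N|\le\delta$.
\end{enumerate}
Then $\pi$ has $k$ branches.
\end{theorem}

The main step is the next lemma, proved in Section~\ref{sec:common}. The potential in it is arbitrary.

\begin{lemma}[Common minimizers]\label{lem:common}
For every sufficiently small $s$ there are $\delta_s,C_s>0$ such that the following holds whenever $c$ satisfies (i) with $\delta\le\delta_s$. For every continuous $\varphi:U\to\R$, there is a random vector $(X,Y_1,\dots,Y_k)$ in $U\times V_1\times\dots\times V_k$ such that, for each $j$, the law of $Y_j$ has density at most $C_s$, and almost surely $X$ is the unique minimizer of $c(\cdot,Y_j)-\varphi$ on $U$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:OT}]
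Take $\delta<\min\{\delta_s,1/(kC_s)\}$ and let $\varphi$ satisfy \eqref{eq:semidual}. If $\pi$ does not have $k$ branches, then $U$ is covered by Borel sets $E_1,\dots,E_k$ with $\pi(E_j\times V_j)=0$. Indeed, take $E_j=\{x\in U:\pi_x(V_j)=0\}$ and add the remaining null set to $E_1$.

Let $N_j$ be the set of $y\in V_j$ for which $c(\cdot,y)-\varphi$ has a unique minimizer on $U$ and this minimizer lies in $E_j$. The set of $y$ with a unique minimizer is Borel and the minimizer is continuous on it, so $N_j$ is Borel. By \eqref{eq:semidual}, $\pi(U\times N_j)\le\pi(E_j\times V_j)=0$, and (ii) gives $|N_j|\le\delta$. Lemma~\ref{lem:common} now yields the contradiction
\[
1\le\sum_{j}\mathbb P(X\in E_j)\le\sum_j\mathbb P(Y_j\in N_j)\le kC_s\delta<1.\qedhere
\]
\end{proof}

\section{Branching of Gromov--Wasserstein Plans}

We now apply Theorem~\ref{thm:OT} to the cost $c_\pi$. In each construction, most of the mass serves to create a fold in this cost, and a small amount of mass is placed where the fold splits it. Proofs are given in Section~\ref{sec:proofs}.

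\subsection{Euclidean Spaces}
Let $\cD$ be the set of probability densities on $\R^d$ with finite $pq$-th moment. It is complete under the metric
\[
\int(1+\|x\|^{pq})\,|f(x)-g(x)|\,dx .
\]
Let $\cO_k\subset\cD\times\cD$ be the interior of the set of pairs for which \emph{every} optimal GW plan has $k$ branches.

\begin{theorem}[Generic nonexistence of optimal maps]\label{thm:generic}
Let $d\ge1$, $p=2$, and $q\in[1,\infty)\setminus\{4,6,8,\dots\}$. Then $\cO_2$ is dense in $\cD\times\cD$. Consequently, for an open and dense set of pairs $(\mu,\nu)$, no optimal plan is induced by a map from $\mu$ to $\nu$ or by a map from $\nu$ to $\mu$.
\end{theorem}

\begin{theorem}[General exponents and many branches]\label{thm:many}
For all $d\ge1$, $p\ge2$, and $q\ge1$, the set $\cO_2$ is nonempty. If $d\ge2$ and $q$ is not an even integer, then $\cO_k$ is nonempty for every $k$.
\end{theorem}

\begin{remark}[Smooth counterexamples]
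A nonempty open set meets every dense set. The marginals in both theorems can therefore be taken to be finite Gaussian mixtures, or to have smooth densities bounded away from zero on a closed ball and zero outside it.
\end{remark}

\begin{remark}[Sharpness]
For $(p,q)=(2,2)$ and compactly supported densities, two graphs always suffice \cite{DLV}, and Theorem~\ref{thm:generic} shows that two are needed. In particular, the restriction on $q$ in the second part of Theorem~\ref{thm:many} cannot simply be dropped. For $q=1$ and $d\ge2$, the two-map theorem has no analogue with any fixed number of maps.
\end{remark}

Both theorems follow from one criterion. Call compact sets $K_1,\dots,K_m\subset\R^d$ \emph{$L$-separated} if, with $K_0\coloneqq B(L)$, we have $\|x\|>\|\tilde x\|+2L$ whenever $x\in K_i$, $\tilde x\in K_l$, and $0\le l<i\le m$. A \emph{shell} is a set $\{a\le\|y\|\le b\}$ with $0<a<b$.

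\begin{proposition}[Adding distant mass]\label{prop:crit}
Let $\alpha,\beta$ be probability measures on $B(L)$, $L>0$. Let the points $x_1,\dots,x_m$ be $L$-separated, and likewise the shells $A_1,\dots,A_m$. Suppose that for every optimal plan $\gamma$ between $\alpha$ and $\beta$ there is an $i$ such that $c_\gamma$ has a $k$-fold at $(x_i;y_1,\dots,y_k)$, with all $y_j$ in the interior of $A_i$. Put
\[
\mu^\eta=(1-m\eta)\alpha+\eta\sum_{i=1}^m\delta_{x_i},\qquad
\nu^\eta=(1-m\eta)\beta+\eta\sum_{i=1}^m\mathrm{Unif}(A_i).
\]
Then for every sufficiently small $\eta>0$ there is $\tau>0$ such that all optimal plans between $\mu$ and $\nu$ have $k$ branches whenever
\begin{equation}\label{eq:nbhd}
\sW_{pq}(\mu,\mu^\eta)+\sW_{pq}(\nu,\nu^\eta)+|\nu-\nu^\eta|(A_1\cup\dots\cup A_m)<\tau .
\end{equation}
\end{proposition}

Convergence in $\cD$ implies convergence in $\sW_{pq}$ and in total variation. Hence every pair of densities satisfying \eqref{eq:nbhd} belongs to $\cO_k$.

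\subsection{Riemannian Manifolds}
One might still hope for optimal maps when the measures are determined by the geometry. The next result rules this out.

\begin{theorem}[Volume measures]\label{thm:riem}
Let $p=2$, $q\ge1$, $d\ge2$, and $k\ge2$. There are smooth, closed, connected Riemannian $d$-manifolds $\cX$ and $\cY$ such that, for their geodesic distances and normalized volume measures, every optimal GW plan has $k$ branches.
\end{theorem}

\begin{remark}[Optimization over maps]
In all these examples, a sequence of measure-preserving maps whose distortion tends to the GW value has no subsequence that converges in $\mu$-measure. The limit of such a subsequence would be an optimal map, by Fatou's lemma.
\end{remark}

\section{An Explicit Example}

The constructions above use clusters of very different masses. Splitting also occurs between standard log-concave laws, whose tails play the role of the distant mass.

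\begin{proposition}[Exponential to Gaussian]\label{prop:example}
Let $(p,q)=(2,2)$, let $\mu$ be the standard exponential law, and let $\nu=\mathcal N(0,1)$. For every optimal plan $\pi$ and almost every sufficiently large $x$, the conditional law $\pi_x$ charges both $(0,\infty)$ and $(-\infty,0)$. In particular, there is no optimal map from $\mu$ to $\nu$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

We first state two auxiliary facts, which are proved in Appendix~\ref{app}.

\begin{lemma}[Distant mass is matched in order]\label{lem:order}
Let $K_1,\dots,K_m$ and $A_1,\dots,A_m$ be two $L$-separated families of compact sets, with $K_0=A_0=B(L)$. Denote their open $1/n$-neighborhoods by $K_i^n$ and $A_i^n$. Let $\pi_n$ be optimal between $\mu_n$ and $\nu_n$, which converge in $\sW_{pq}$ to measures on $B(L)$. Then for all large $n$ and all $i\ne l$,
\[
\pi_n(K_i^n\times A_l^n)\le\epsilon_n\coloneqq
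\mu_n\Big(\R^d\setminus\bigcup_{j=0}^mK_j^n\Big)+\nu_n\Big(\R^d\setminus\bigcup_{j=0}^mA_j^n\Big)+\sum_{j=0}^m\big|\mu_n(K_j^n)-\nu_n(A_j^n)\big| .
\]
\end{lemma}

\begin{lemma}[Rank of the cross-covariance]\label{lem:rank}
For $(p,q)=(2,2)$, the cross-covariance matrix of any optimal plan between two compactly supported densities on $\R^d$ has rank at least $d-1$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:common}}\label{sec:common}

Take $x_0=0$, and set $\hat c(x,y)=c_0(x,y)-c_0(x,y_1)$ and $\lambda=\sigma/(8\theta)$. Then $\nabla_x\hat c(0,y_j)=0$ and $\Lambda\le\lambda/2$. For small $s$, the balls $V_j'$ are disjoint and
\[
\|\nabla^2_{xx}\hat c\|\le3\lambda/4,\qquad\|\nabla^2_{xy}\hat c-\bB_j\|\le\sigma/4\qquad\text{on }U'\times V_j'.
\]
Let $\delta_s=\min\{\sigma/4,\sigma s/100\}$. With $F$ from Definition~\ref{def:small}, put
\[
P(x,y)\coloneqq\hat c(x,y)+r(x,y)+F(x)+\tfrac\lambda2\|x\|^2 .
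\]
Then $c(x,y)-\varphi(x)=P(x,y)+u(x)$ for a continuous function $u$ on $U$.

Let $P^\eps$ be the mollification of $P$ in both variables at scale $\eps$. For small $\eps$, on $U\times V_j$ we have
\begin{equation}\label{eq:Peps}
\nabla^2_{xx}P^\eps\succeq\tfrac\lambda4\mathbf I,\qquad
\|\nabla^2_{xy}P^\eps-\bB_j\|\le\tfrac\sigma2,\qquad
\|\nabla_xP^\eps(x,y_j)\|\le\tfrac{\sigma s}4 .
\end{equation}
For the last bound, the left side is at most $\frac74\lambda\theta s+2\delta+o(1)=\frac7{32}\sigma s+2\delta+o(1)$ as $\eps\to0$.

\medskip\noindent\underline{Parametrization by slopes.}
Let $\mathcal Z=\{z:\|z\|<\sigma s/4\}$. For $x\in U$ and $z\in\mathcal Z$, \eqref{eq:Peps} shows that
\[
y\mapsto y-\bB_j^{-1}\big(\nabla_xP^\eps(x,y)+z\big)
\]
is a $\frac12$-contraction on $V_j$ that moves $y_j$ by less than $s/2$. So $\nabla_xP^\eps(x,y)=-z$ has a unique solution $y\in V_j$. It lies in the interior and depends smoothly on $(x,z)$.

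The function $u^*(z)\coloneqq\max_{x\in U}\{z\cdot x-u(x)\}$ is convex and Lipschitz on $\R^d$. Wherever it is differentiable, its gradient is the maximizer. Let $X^\eps$ be the gradient of its mollification. Then $X^\eps$ is smooth, takes values in $U$, has a symmetric positive semidefinite Jacobian, and converges to $\nabla u^*$ almost everywhere. Define $Y_j^\eps:\mathcal Z\to V_j$ by
\begin{equation}\label{eq:slope}
\nabla_xP^\eps\big(X^\eps(z),Y_j^\eps(z)\big)=-z .
\end{equation}

\medskip\noindent\underline{Density bound.}
The map $Y_j^\eps$ is injective. Indeed, if $Y_j^\eps(z)=Y_j^\eps(z')$, then monotonicity of $X^\eps$, \eqref{eq:slope}, and strong convexity give
\[
0\le(z-z')\cdot\big(X^\eps(z)-X^\eps(z')\big)\le-\tfrac\lambda4\|X^\eps(z)-X^\eps(z')\|^2 .
\]
Hence $X^\eps(z)=X^\eps(z')$, and $z=z'$ by \eqref{eq:slope}. Differentiating \eqref{eq:slope} yields
\[
\nabla^2_{xy}P^\eps\,DY_j^\eps=-\big(\mathbf I+\nabla^2_{xx}P^\eps\,DX^\eps\big).
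\]
A product of two positive semidefinite matrices has nonnegative eigenvalues, so the determinant on the right has modulus at least $1$. Thus $|\det DY_j^\eps|\ge(2\|\bB_j\|)^{-d}$. If $Z$ is uniform on $\mathcal Z$, then $Y_j^\eps(Z)$ has density at most
\[
C_s\coloneqq\max_j(2\|\bB_j\|)^d/|\mathcal Z| .
\]

\medskip\noindent\underline{Passage to the limit.}
Along a sequence $\eps\to0$, the vector $(Z,X^\eps(Z),Y_1^\eps(Z),\dots,Y_k^\eps(Z))$ converges in law to some $(Z,X,Y_1,\dots,Y_k)$. The density bounds persist, and $X=\nabla u^*(Z)$ almost surely. Therefore
\[
u(x)\ge u(X)+Z\cdot(x-X)\qquad\text{for all }x\in U .
\]
By \eqref{eq:Peps} and \eqref{eq:slope}, the inequality
\[
P(x,Y_j)\ge P(X,Y_j)-Z\cdot(x-X)+\tfrac\lambda8\|x-X\|^2\qquad\text{for all }x\in U
\]
holds for the mollified objects. Since $P^\eps\to P$ uniformly on $U\times V$, it holds almost surely in the limit. Adding the two inequalities shows that $X$ is the unique minimizer of $P(\cdot,Y_j)+u$. \qed

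\subsection{Proof of Proposition~\ref{prop:crit}}

Suppose that the conclusion fails along a sequence $\eta_n\to0$. Then there are pairs $(\mu_n,\nu_n)$, as close to $(\mu^{\eta_n},\nu^{\eta_n})$ as we wish in the sense of \eqref{eq:nbhd}, with optimal plans $\pi_n$ that do not have $k$ branches. Choose them so close that they converge to $(\alpha,\beta)$ in $\sW_{pq}$, that $|\nu_n-\nu^{\eta_n}|(A_1\cup\dots\cup A_m)=o(\eta_n)$, and that $\epsilon_n=o(\eta_n)$ in Lemma~\ref{lem:order} with $K_i=\{x_i\}$.

Along a subsequence, $\pi_n$ converges in $\sW_{pq}$ to an optimal plan $\gamma$ for $(\alpha,\beta)$. Take the fold of $c_0\coloneqq c_\gamma$ at $x_i$ given by the hypothesis. Fix $s$ small enough for Theorem~\ref{thm:OT}, and such that $\overline{V'}\subset A_i$ and $\overline{U'}$ is disjoint from $B(2L)$. By Lemma~\ref{lem:lin}, it suffices to verify (i) and (ii) for $\pi_n$ and $c=c_{\pi_n}$ when $n$ is large.

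\medskip\noindent\underline{Condition (ii).}
Lemma~\ref{lem:order} gives $\pi_n(U^c\times A_i)=o(\eta_n)$. If $N\subset V$ and $\pi_n(U\times N)=0$, then
\[
\eta_n|N|/|A_i|\le\nu_n(N)+o(\eta_n)\le\pi_n(U^c\times A_i)+o(\eta_n)=o(\eta_n),
\]
uniformly in $N$.

\medskip\noindent\underline{Condition (i).}
Write $\kappa_{x',y'}(x,y)=H(f(x)-g(y))$, with $f=\|\cdot-x'\|^q$ and $g=\|\cdot-y'\|^q$. Let $\chi$ be a continuous function with values in $[0,1]$ that equals $1$ on $B(L)^2$ and vanishes outside $B(2L)^2$. On $B(2L)^2$, the map $(x',y')\mapsto\kappa_{x',y'}$ is continuous into $C^2(\overline{U'}\times\overline{V'})$. Hence $\int\kappa\,\chi\,d\pi_n\to c_\gamma$ in $C^2$.

For arbitrary $(x',y')$, let $\varrho=1+\|x'\|+\|y'\|$. The functions $f$ on $U'$ and $g$ on $V'$ have sup norm and Lipschitz constant at most $C\varrho^q$. On the relevant range, $|H'|\le C_1\varrho^{q(p-1)}$ and $H''\le C\varrho^{q(p-2)}$. This gives (a) and (b) of Definition~\ref{def:small} for $\kappa_{x',y'}$, with constant $C\varrho^{pq}$. For (c), take $F=C_1\varrho^{q(p-1)}f$. Then $\kappa_{x',y'}(\cdot,y)+F$ is a convex nondecreasing function of the convex function $f$, so it is convex.

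It follows that $\int\kappa\,(1-\chi)\,d\pi_n$ is $\delta_n$-small, with $\delta_n=C\int\varrho^{pq}(1-\chi)\,d\pi_n\to0$. Thus $c_{\pi_n}-c_\gamma$ is $o(1)$-small. By Theorem~\ref{thm:OT}, $\pi_n$ has $k$ branches for large $n$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:generic}}

It suffices to approximate a pair of densities $\alpha_0,\beta_0$ supported in some ball $B(L_0)$. The final assertion then follows by intersecting $\cO_2$ with its image under exchange of the marginals.

\medskip\noindent\underline{The base pair.}
If $d=1$ or $q=2$, let $(\alpha,\beta)=(\alpha_0,\beta_0)$. Otherwise put $a_l=4lL_0e_l$ for $1\le l\le d$, and
\[
\alpha=(1-d\eps)\alpha_0+\eps\sum_l\delta_{a_l},\qquad\beta=(1-d\eps)\beta_0+\eps\sum_l\delta_{a_l}.
\]
The points $a_l$ are $L_0$-separated. Apply Lemma~\ref{lem:order} along any sequence $\eps\to0$, noting that $\epsilon_n=0$. It shows that for small $\eps$, every optimal plan between $\alpha$ and $\beta$ has the form
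\begin{equation}\label{eq:gamma}
\gamma=\gamma_0+\eps\sum_l\delta_{(a_l,a_l)},\qquad\spt\gamma_0\subset B(L_0)^2 .
\end{equation}

In all cases the supports lie in $B(L)$ with $L=4dL_0$. For large $R$ and $1\le i\le d$, set
\[
R_i=10^iR,\qquad x_i=R_ie_i,\qquad A_i=\{R_i\le\|y\|\le8R_i\}.
\]
These families are $L$-separated. Let $\gamma$ be any optimal plan between $\alpha$ and $\beta$. Since $p=2$, the gradient $\nabla_xc_\gamma(x_i,y)$ equals a constant vector minus $2qG_i(y)$, where
\[
G_i(y)\coloneqq\int\|y-y'\|^q\,\|x_i-x'\|^{q-2}(x_i-x')\,d\gamma(x',y') .
\]
This map is real analytic off $\spt\beta$. To obtain a $2$-fold, we need two regular points of some $G_i$ in the interior of $A_i$ with the same image.

As $R\to\infty$, the $i$-th coordinate of $G_i$ is $(1+o(1))R_i^{q-1}\|y\|^q$, uniformly in $\gamma$ and $y\in A_i$. Fix $R$ so large that the values of this coordinate on
\[
A_i^{\mathrm{mid}}\coloneqq\{2R_i<\|y\|<4R_i\}
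\]
lie strictly between its maximum on the inner boundary of $A_i$ and its minimum on the outer boundary. We also take $R$ large enough that $x_1-\bar x,\dots,x_d-\bar x$ form a basis, where $\bar x$ is the mean of $\alpha$.

If $d=1$, the derivative $G_1'$ does not vanish on $A_1$. Each value of $G_1$ on $A_1^{\mathrm{mid}}$ is attained in the interior of both components of $A_1$, which gives the fold. Assume from now on that $d\ge2$.

\medskip\noindent\underline{Nondegeneracy.}
We claim that for some $i$, $\det DG_i$ does not vanish identically on $A_i^{\mathrm{mid}}$.

Suppose that $q=2$. Let $\bM$ be the cross-covariance matrix of $\gamma$ and $\bar y$ the mean of $\beta$. Then $DG_i(y)=2\big(\bM+(x_i-\bar x)(y-\bar y)^\intercal\big)$, so
\[
\det DG_i(y)=2^d\big(\det\bM+(y-\bar y)^\intercal\adj(\bM)(x_i-\bar x)\big).
\]
By Lemma~\ref{lem:rank}, $\adj(\bM)\ne0$. For some $i$ the determinant is thus a nonconstant affine function of $y$, and the claim follows.

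Suppose that $q$ is not an even integer. By \eqref{eq:gamma},
\[
G_1(y)=G^0(y)+\sum_l\xi_l\|y-a_l\|^q,
\]
where $G^0$ is analytic on $\{\|y\|>L_0\}$ and $\xi_l$ is a positive multiple of $x_1-a_l$. The $\xi_l$ are linearly independent, because $x_1$ is not on the hyperplane through $a_1,\dots,a_d$. Set $t_l(y)=q\|y-a_l\|^{q-2}$. Each matrix $\xi_l(y-a_l)^\intercal$ has rank at most one, so
\[
\det DG_1=\sum_{I\subset\{1,\dots,d\}}Q_I\prod_{l\in I}t_l,
\]
with coefficients $Q_I$ analytic on $\{\|y\|>L_0\}$. The top coefficient is
\[
Q_{\{1,\dots,d\}}(y)=\det(\xi_1,\dots,\xi_d)\det(y-a_1,\dots,y-a_d)\not\equiv0 .
\]
If the claim fails, then $\det DG_1$ vanishes on the connected set $\Omega=\{\|y\|>L_0\}\setminus\{a_1,\dots,a_d\}$. Write it as $S+Tt_d$, where $S,T$ do not involve $t_d$ and so are analytic near $a_d$. On a line $y=a_d+\tau v$ with $\|v\|=1$, we get $S+qT|\tau|^{q-2}=0$ for small $\tau$ of either sign. The function $|\tau|^{q-2}$ is not a quotient of functions analytic at $0$, so $T$ vanishes near $a_d$ on every such line. Hence $T\equiv0$ on $\Omega$. Repeating the argument for $T$ with $t_{d-1},\dots,t_1$ shows that the top coefficient vanishes, a contradiction.

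\medskip\noindent\underline{Existence of a fold.}
For $i$ as in the claim, $G_i(A_i^{\mathrm{mid}})$ has nonempty interior. By Sard's theorem it contains a regular value $v$ of $G_i$ on the interior of $A_i$. For $l\ne i$, the line $v+\R e_l$ avoids $G_i(\partial A_i)$ by the choice of $R$, and it leaves the bounded set $G_i(A_i)$. The Brouwer degree of $G_i$ on $A_i$ at $v$ is therefore zero. Since $v$ is a regular value with at least one preimage, it has at least two. These form a $2$-fold.

\medskip\noindent\underline{Conclusion.}
Proposition~\ref{prop:crit} applies with $k=2$. Replace each atom of $\mu^\eta$ and $\nu^\eta$ by the uniform distribution of the same mass on a small ball around it. For small radii, the resulting densities satisfy \eqref{eq:nbhd} and so belong to $\cO_2$. Taking first $\eps$ and then $\eta$ small makes them arbitrarily close to $(\alpha_0,\beta_0)$ in $\cD\times\cD$. \qed

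\subsection{Proof of Theorem~\ref{thm:many}}

We apply Proposition~\ref{prop:crit} with $L=1/5$, $m=1$, $x_1=4e_d$, $A_1=\{3/4\le\|y\|\le5/4\}$, and finitely supported $\alpha,\beta$. Spreading the atoms as above then gives a point of $\cO_k$. For $d=1$, take $\alpha=\beta=\delta_0$. The cost $H(|x|^q-|y|^q)$ has a $2$-fold at $(4;1,-1)$. Now let $d\ge2$, and let $\Pi$ be the orthogonal projection onto $e_d^\perp\cong\R^{d-1}$.

\medskip\noindent\underline{An angular field with many zeros.}
For finitely many weights $w_i>0$ and points $a_i\in e_d^\perp$, $b_i\in\R^d$, define
\[
S(y)\coloneqq\sum_iw_i\,\Pi\nabla_xH\big(\|x-a_i\|^q-\|y-b_i\|^q\big)\Big|_{x=x_1}.
\]
First take $\|a_i\|=1/8$ and $b_i=\omega_i/8$ with $\omega_i\in\Sp^{d-1}$. For $y\in\Sp^{d-1}$ and a constant $C_0>0$, we have
\[
S(y)=-C_0\sum_iw_ia_i\,\zeta(y\cdot\omega_i),\qquad
\zeta(t)\coloneqq\Big(T-\big(\tfrac{65}{64}-\tfrac t4\big)^{q/2}\Big)^{p-1},\quad T\coloneqq\big(16+\tfrac1{64}\big)^{q/2}.
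\]
The vectors $w_ia_i$ are arbitrary nonzero elements of $\R^{d-1}$.

The function $\zeta$ is smooth and nonconstant on $[-1,1]$. If it is a polynomial, then by analyticity so is $\tau\mapsto(T-\tau^{q/2})^{p-1}$ on $(0,T^{2/q})$. Its expansion at $0$ then forces $q/2$ to be an integer.

The Funk--Hecke formula \cite{Groemer} states that $\int\zeta(y\cdot\omega)Y(\omega)\,d\omega=\lambda_\ell Y(y)$ for each spherical harmonic $Y$ of degree $\ell$. Here $\lambda_\ell$ is a nonzero multiple of the $\ell$-th Gegenbauer coefficient of $\zeta$ (Chebyshev coefficient if $d=2$). So $\lambda_\ell\ne0$ for some $\ell\ge1$, and for infinitely many $\ell$ if $q$ is not an even integer. For such an $\ell$, Riemann sums show that $S$ can approximate in $C^1(\Sp^{d-1})$ any map whose $d-1$ components are spherical harmonics of degree $\ell$.

Write $y=(y^1,\dots,y^d)$ and $z=y^1+\mathrm iy^2$, and choose the map
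\[
y\mapsto\big(\operatorname{Im}z^\ell,\ y^3\operatorname{Re}z^{\ell-1},\ \dots,\ y^d\operatorname{Re}z^{\ell-1}\big).
\]
It vanishes at the points with $z=e^{\mathrm i\pi j/\ell}$, $0\le j<2\ell$. Its differential on the sphere is diagonal there, with entries $\pm\ell$ and $\pm\cos(\pi j/\ell)$. It therefore has at least $\max\{2,2\ell-2\}$ regular zeros.

Regular zeros persist under $C^1$ perturbations. We can thus choose the data so that $S$ has $k$ regular zeros on $\Sp^{d-1}$, where $k=2$ in general and $k$ is arbitrary if $q$ is not an even integer. Finally, multiply each pair $(a_i,b_i)$ by a factor close to $1$, so that the radii $\|a_i\|=\|b_i\|<1/5$ are distinct. The $k$ regular zeros persist.

\medskip\noindent\underline{The base pair.}
Let $\alpha,\beta$ be the marginals of
\[
\gamma_\eps=\Big(1-\eps\sum_iw_i\Big)\delta_{(0,0)}+\eps\sum_iw_i\delta_{(a_i,b_i)} .
\]
Then $J(\gamma_\eps)=O(\eps^2)$. Every coupling $\gamma$ of $\alpha$ and $\beta$ has mass $1-O(\eps)$ at $(0,0)$, so for small $\eps$,
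\[
J(\gamma)\ge\int H(\|x\|^q-\|y\|^q)\,d\gamma .
\]
Since the radii are distinct, every optimal $\gamma$ is within $O(\eps^2)$ of $\gamma_\eps$ in total variation. Also $\Pi\nabla_xH(\|x\|^q-\|y\|^q)=0$ at $x=x_1$. Hence, as $\eps\to0$,
\[
\Big(\eps^{-1}\Pi\nabla_xc_\gamma(x_1,y),\ e_d\cdot\nabla_xc_\gamma(x_1,y)\Big)\longrightarrow\Big(S(y),\ q4^{q-1}H'(4^q-\|y\|^q)\Big)
\]
in $C^1(A_1)$, uniformly over optimal $\gamma$. The last component of the limit is radial with nonzero radial derivative. So the $k$ regular zeros of $S$ on the unit sphere are regular points of the limit map, and they have a common image. By the inverse function theorem, for small $\eps$ the map on the left also attains this value at $k$ regular points in the interior of $A_1$. They form a $k$-fold of $c_\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:riem}}

Let $\sd$ be the geodesic distance on the round sphere $\Sp^d\subset\R^{d+1}$. Fix distinct weights $w_1,\dots,w_{d+1}>0$ with sum $1$, and put $\Phi_i=\sd(\cdot,e_i)^q$. Since $\cos\sd(x,e_i)=x\cdot e_i$, the map $\Phi=(\Phi_1,\dots,\Phi_{d+1})$ is injective. It is a smooth immersion near $x_0=(1,\dots,1)/\sqrt{d+1}$.

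\medskip\noindent\underline{The manifolds.}
For small $\eta>0$, let $S_\eta$ be the sphere with the caps $C_i$ of radius $\eta$ around the points $e_i$ removed. The manifold $\cX_\eta$ is the sphere, with a metric that is modified only inside the caps. The manifold $\cY_\eta$ consists of $k$ copies of $S_\eta$, called sheets, and connecting pieces $D_1,\dots,D_{d+1}$. Each $D_i$ is a sphere with $k$ holes, attached to the $k$ boundary spheres around $e_i$. Extend the metric smoothly over $D_i$ so that it has diameter $O(\eta)$ and volume $O(\eta^d)$, as in the usual connected sum at scale $\eta$.

The volume of each $C_i$ or $D_i$ can be raised to any larger value while its diameter stays $O(\eta)$. To do so, write the metric on a small interior geodesic ball as $dt^2+g_t$ and multiply $g_t$ by $1+T\psi(t)$. Here $T\ge0$, and $\psi\ge0$ is a bump function supported away from the center and the boundary. Radial lengths do not change, and the volume grows continuously to infinity with $T$ because $d\ge2$. Choose the volumes so that the normalized volume measures satisfy
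\[
\mu(C_i)=\nu(D_i)=(1-\eta)w_i .
\]
Then $\mu(S_\eta)=\eta$, and each sheet has $\nu$-mass $\eta/k$.

For a point $y$ of either manifold, let $\bar y\in\Sp^d$ be the corresponding point of $S_\eta$, or $e_i$ if $y$ lies in $C_i$ or $D_i$. There are only $d+1$ modified pieces, each of diameter $O(\eta)$. Consequently,
\begin{equation}\label{eq:dist}
\sd_{\cX_\eta}(x,x')=\sd(\bar x,e_i)+O(\eta),\qquad\sd_{\cY_\eta}(y,y')=\sd(\bar y,e_i)+O(\eta),
\end{equation}
uniformly over all $x,y$ and all $x'\in C_i$, $y'\in D_i$.

Let $y_1,\dots,y_k$ be the copies of $x_0$, and use the same coordinates around all these points. The cost
\[
c_0(x,y)\coloneqq-2\sum_iw_i\Phi_i(\bar x)\Phi_i(\bar y)
\]
has a $k$-fold at $(x_0;y_1,\dots,y_k)$, with $\bB_j=-2\sum_iw_i\nabla\Phi_i(x_0)\nabla\Phi_i(x_0)^\intercal$ and $\Lambda=0$. Take $\theta=2$ and fix a small $s$. These local data do not depend on $\eta$. We verify the conditions of Theorem~\ref{thm:OT} for arbitrary optimal plans $\pi_\eta$ as $\eta\to0$.

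\medskip\noindent\underline{Condition (ii).}
Couple $C_i$ with $D_i$, and each point $y$ of a sheet with $\bar y$. By \eqref{eq:dist}, this plan has distortion $O(\eta)$ outside a set of pairs of mass $\eta^2$. Thus $J(\pi_\eta)=O(\eta^2)$.

Any limit of the matrix $(\pi_\eta(C_i\times D_l))_{i,l}$ is then a coupling of $\sum_iw_i\delta_{e_i}$ with itself that has zero distortion. It is induced by a permutation that preserves the weights, which must be the identity. Hence
\begin{equation}\label{eq:anchors}
\pi_\eta(C_i\times D_i)\to w_i .
\end{equation}
If $x\notin U$ and $y\in V$, then $\bar x$ and $\bar y$ are a fixed distance apart, so $\max_i|\Phi_i(\bar x)-\Phi_i(\bar y)|$ is bounded below. By \eqref{eq:dist} and \eqref{eq:anchors}, $c_{\pi_\eta}$ is bounded below on $U^c\times V$ by a positive constant. It follows that $\pi_\eta(U^c\times V)\le CJ(\pi_\eta)=O(\eta^2)$. Since $\nu$ has density at least $\eta/C$ on $V$, any $N\subset V$ with $\pi_\eta(U\times N)=0$ has $|N|=O(\eta)$.

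\medskip\noindent\underline{Condition (i).}
Let $f_{x'}=\sd_{\cX_\eta}(\cdot,x')^q$ and $g_{y'}=\sd_{\cY_\eta}(\cdot,y')^q$. Up to functions of one variable, $c_{\pi_\eta}(x,y)$ equals $-2\int f_{x'}(x)g_{y'}(y)\,d\pi_\eta$.

Call a function $f$ on $U'$ \emph{$a$-tame} if it is $a$-Lipschitz and $a\|x\|^2\pm f$ is convex for one choice of sign. Suppose that $f$ is $a$-tame, and that $g$ is bounded by $b$ and $b$-Lipschitz on each $V_j'$. Then
\begin{equation}\label{eq:product}
f(x)g(y)\text{ is }Cab\text{-small}.
\end{equation}
Indeed, with the same sign, $F_0=2a\|x\|^2\pm f$ makes both $F_0+f$ and $F_0-f$ convex, so $F=bF_0$ works in Definition~\ref{def:small}. We also use the standard fact that a continuous function is $Ca$-tame if it is locally touched from above at every point by a function of $C^2$ norm at most $a$. The same holds with ``below'' in place of ``above.''

Let $x'\in C_i$ and $x\in U'$. Since $\sd(x_0,e_i)<\pi/2=\sd(e_l,e_i)$ for $l\neq i$, a shortest path from $x'$ to $x$ stays away from the other caps. Let $a'$ be its last point at spherical distance $2\eta$ from $e_i$. The remainder of the path is a minimizing great-circle arc in the round region. Therefore $f_{x'}$ is touched from above at $x$ by
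\[
\big(t+\sd(a',\cdot)\big)^q,\qquad t=\sd_{\cX_\eta}(x',a')=O(\eta).
\]
This function differs from $\Phi_i$ by $O(\eta)$ in $C^2(U')$. So $f_{x'}-\Phi_i$ is $O(\eta)$-tame. The same argument shows that for $y'\in D_i$, the function $g_{y'}-\Phi_i$ has sup norm and Lipschitz constant $O(\eta)$ on each $V_j'$.

For arbitrary $x'$, the function $f_{x'}$ is $O(1)$-tame. If $x'$ is at distance at least $s$ from $U'$, use the preceding argument with $a'$ on the path at distance $s$ from $x$. Otherwise $f_{x'}=\sd(\cdot,x')^q$ on $U'$, since $s$ is small. This function is Lipschitz and geodesically convex there, so it is touched from below at each $x$ by $f_{x'}(x)+\langle\xi,\exp_x^{-1}(\cdot)\rangle$ with $\xi$ bounded. All the functions $g_{y'}$ are uniformly bounded and uniformly Lipschitz.

On $C_i\times D_i$, write
\[
f_{x'}(x)g_{y'}(y)-\Phi_i(x)\Phi_i(\bar y)=\big(f_{x'}(x)-\Phi_i(x)\big)g_{y'}(y)+\Phi_i(x)\big(g_{y'}(y)-\Phi_i(\bar y)\big).
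\]
By \eqref{eq:anchors}, these sets have masses $w_i+o(1)$ and their complement has mass $o(1)$. Applying \eqref{eq:product} to each term shows that $c_{\pi_\eta}-c_0$ is a continuous function of $x$ plus an $o(1)$-small function. Theorem~\ref{thm:OT} completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:example}}

Center $\mu$, so that its density and its tail function both equal $e^{-x-1}$ on $[-1,\infty)$. Let $\pi$ be optimal, $\Gamma=\spt\pi$, and $m=\int xy\,d\pi$. After reflecting $y$ if needed, $0\le m\le1$. Inequality \eqref{eq:mono} reads
\begin{equation}\label{eq:mono1d}
(x-x')(y-y')\big[(x+x')(y+y')+4m\big]\ge0\qquad\text{for }(x,y),(x',y')\in\Gamma .
\end{equation}
Fix $K>0$. Comparison with a point of $\Gamma$ with $x'>K+2$ shows that $y$ is bounded on $\Gamma\cap\{x\le K\}$. Comparison with a point with $y'>K+1$ shows that $x$ is bounded on $\Gamma\cap\{|y|\le K\}$. So along $\Gamma$, $x\to\infty$ if and only if $|y|\to\infty$. For large $x$, \eqref{eq:mono1d} then shows that the part of $\Gamma$ with $y>0$ is increasing and the part with $y<0$ is decreasing.

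Let $\mu_\pm=\pi(\cdot\times\{\pm y>0\})$. Both have unbounded support. For large $x$, define locally absolutely continuous functions $y_\pm\ge1$ by
\[
\nu\big((y_\pm(x),\infty)\big)=\mu_\pm\big((x,\infty)\big).
\]
By monotonicity, for large $x$ the two parts of $\Gamma$ are the graphs of $\pm y_\pm$ over $\spt\mu_\pm$. Put
\[
\Delta(x)=y_+(x)-y_-(x)+2m/x .
\]

At almost every point where the density of $\mu_+$ vanishes, $y_+'=0$ and $y_-'>0$, so $\Delta'<0$. At almost every point where the density of $\mu_-$ vanishes, with $\phi$ the Gaussian density,
\[
y_+'\,\phi(y_+)=e^{-x-1}\ge\nu\big((y_+,\infty)\big)\ge\phi(y_+)/(2y_+).
\]
If $y_+\le x$, this gives $y_+'\ge1/(2x)$. If $y_+>x$, it gives $y_+'\ge e^{-x-1}/\phi(x)\ge1$ for large $x$. In both cases $\Delta'>0$.

Let $t$ be a large point of both supports. Apply \eqref{eq:mono1d} to one of the two points of $\Gamma$ above $t$ and to nearby points on the other graph. The bracket tends to $2t\Delta(t)$. We obtain $\Delta(t)\ge0$ if $\spt\mu_+$ accumulates at $t$ from the right, or if $\spt\mu_-$ does so from the left. We obtain $\Delta(t)\le0$ in the two opposite cases.

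If $(a,b)$ is a gap of $\spt\mu_+$ with $a$ large, then $[a,b]\subset\spt\mu_-$, and so $\Delta(a)\le0\le\Delta(b)$. This contradicts $\Delta'<0$ on the gap. A gap of $\spt\mu_-$ is excluded in the same way. Both supports therefore contain a half-line, on which $\Delta\equiv0$. There $\Delta'=0$, so both densities are positive almost everywhere. \qed

\section{Concluding Remarks and Outlook}

We showed that the Brenier--McCann theorem has no direct GW analogue. For the two standard Euclidean formulations, optimal maps fail to exist on an open and dense set of pairs of densities. For unsquared distances in dimension at least two, the number of branches cannot be bounded. These results come from one local estimate that is uniform in the semi-dual potential and stable in the cost.

Several questions remain. The argument uses local boundedness of $H''$ and so does not cover $1\le p<2$. For $p>2$, or $q\in\{4,6,\dots\}$, we obtain an open set of counterexamples but do not prove that it is dense. The density argument places mass far from the origin, so it does not apply on a fixed bounded domain. Finally, our constructions guarantee splitting only for a small fraction of the mass. It would be useful to know how large that fraction can be, since this determines how well maps can represent optimal alignments.

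\begin{thebibliography}{99}
\bibitem{Memoli} F. M\'emoli. Gromov--Wasserstein distances and the metric approach to object matching. \emph{Found. Comput. Math.}, 11:417--487, 2011.
\bibitem{Sturm} K.-T. Sturm. The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces. \emph{Mem. Amer. Math. Soc.}, 290, 2023. arXiv:1208.0434.
\bibitem{Brenier} Y. Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.}, 44:375--417, 1991.
\bibitem{McCann} R. J. McCann. Polar factorization of maps on Riemannian manifolds. \emph{Geom. Funct. Anal.}, 11:589--608, 2001.
\bibitem{DLV} T. Dumont, T. Lacombe, and F.-X. Vialard. On the existence of Monge maps for the Gromov--Wasserstein problem. \emph{Found. Comput. Math.}, 25, 2025.
\bibitem{WG} T. Wang and Z. Goldfeld. Neural entropic optimal transport and Gromov--Wasserstein alignment. arXiv:2312.07397.
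\bibitem{ZGMS} Z. Zhang, Z. Goldfeld, Y. Mroueh, and B. K. Sriperumbudur. Gromov--Wasserstein distances: entropic regularization, duality and sample complexity. \emph{Ann. Statist.}, 52:1616--1645, 2024.
\bibitem{VayerThesis} T. Vayer. \emph{A contribution to optimal transport on incomparable spaces}. PhD thesis, 2020.
\bibitem{Vayer} T. Vayer. On sparsity, extremal structure, and monotonicity properties of Wasserstein and Gromov--Wasserstein optimal transport plans. arXiv:2602.16265, 2026.
\bibitem{MN} F. M\'emoli and T. Needham. Comparison results for Gromov--Wasserstein and Gromov--Monge distances. \emph{ESAIM Control Optim. Calc. Var.}, 30, 2024.
\bibitem{BHS} R. Beinert, C. Heiss, and G. Steidl. On assignment problems related to Gromov--Wasserstein distances on the real line. \emph{SIAM J. Imaging Sci.}, 16:1028--1032, 2023.
\bibitem{HFV} G. Houry, J. Feydy, and F.-X. Vialard. Gromov--Wasserstein at scale, beyond squared norms. arXiv:2602.06658, 2026.
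\bibitem{LOW} P. K. Leung, R. Okada, and S. L.-H. Wong. Sample complexity for the 2-Gromov--Wasserstein distance. arXiv:2607.27514, 2026.
\bibitem{GM} W. Gangbo and R. J. McCann. Shape recognition via Wasserstein distance. \emph{Quart. Appl. Math.}, 58:705--737, 2000.
\bibitem{Moameni} A. Moameni. A characterization for solutions of the Monge--Kantorovich mass transport problem. \emph{Math. Ann.}, 365, 2016.
\bibitem{CC} L. A. Caffarelli and X. Cabr\'e. \emph{Fully Nonlinear Elliptic Equations}. American Mathematical Society, 1995.
\bibitem{Savin} O. Savin. Small perturbation solutions for elliptic equations. \emph{Comm. Partial Differential Equations}, 32:557--578, 2007.
\bibitem{Santambrogio} F. Santambrogio. \emph{Optimal Transport for Applied Mathematicians}. Birkh\"auser, 2015.
\bibitem{Groemer} H. Groemer. \emph{Geometric Applications of Fourier Series and Spherical Harmonics}. Cambridge University Press, 1996.
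\end{thebibliography}

\appendix
\section{Proofs of Technical Lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:lin}}
Let $\gamma$ have the same marginals as $\pi|_{U\times V}$, and put $\varsigma=\gamma-\pi|_{U\times V}$. For $t\in[0,1]$, the measure $\pi+t\varsigma$ is a coupling, and
\[
J(\pi+t\varsigma)=J(\pi)+2t\int c_\pi\,d\varsigma+O(t^2).
\]
Optimality gives $\int c_\pi\,d\varsigma\ge0$. For \eqref{eq:mono}, choose $U\times V$ to contain both points in its interior and add the two inequalities given by \eqref{eq:semidual}. \qed

\subsection{Proof of Lemma~\ref{lem:order}}
It suffices to argue along a subsequence on which $\pi_n\to\gamma$ in $\sW_{pq}$. Then $\spt\gamma\subset B(L)^2$, and $c_{\pi_n}\to c_\gamma$ locally uniformly. Fix $1\le j\le m$. Write $K_{\ge j}$ and $K_{<j}$ for the unions of the $K_i$ over the indicated indices, and similarly for the other families.

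Take $x\in K_{\ge j}$, $\tilde x\in K_{<j}$, $y\in A_{\ge j}$, and $\tilde y\in A_{<j}$. Separation gives $\|x-x'\|>\|\tilde x-x'\|$ and $\|y-y'\|>\|\tilde y-y'\|$ for all $x',y'\in B(L)$. By strict convexity of $H$,
\[
c_\gamma(x,y)+c_\gamma(\tilde x,\tilde y)<c_\gamma(x,\tilde y)+c_\gamma(\tilde x,y).
\]
By compactness, the same inequality holds for $c_{\pi_n}$ on the $1/n$-neighborhoods when $n$ is large. In view of \eqref{eq:mono}, one of the sets $K^n_{\ge j}\times A^n_{<j}$ and $K^n_{<j}\times A^n_{\ge j}$ is $\pi_n$-null. The marginal constraints show that their masses differ by at most $\epsilon_n$, so both have mass at most $\epsilon_n$. Taking $j=\max\{i,l\}$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:rank}}
Center the marginals. Let $(X,Y)$ have an optimal law $\gamma$, and suppose that $\bM=\bM_\gamma$ has rank at most $d-2$. Let $\mathbf P$ and $\mathbf Q$ be the orthogonal projections onto the ranges of $\bM$ and $\bM^\intercal$, and choose unit vectors $u\in\ker\mathbf P$ and $v\in\ker\mathbf Q$. Put
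\[
S=(\mathbf PX,\|X\|),\quad T=(\mathbf QY,\|Y\|),\quad
\xi=u\cdot X-\mathbb E[u\cdot X\mid S],\quad\xi'=v\cdot Y-\mathbb E[v\cdot Y\mid T].
\]
Given $S$, the vector $X-\mathbf PX$ has an absolutely continuous law on a sphere of dimension at least one in $\ker\mathbf P$. Hence $\mathbb E[\xi^2\mid S]>0$ almost surely. Likewise $\mathbb E[\xi'^2\mid T]>0$.

Let $\gamma_0$ be obtained by keeping the law of $(S,T)$ and then drawing $X$ given $S$ and $Y$ given $T$ independently. The variables $\xi,\xi'$ are bounded and conditionally centered. So for small $t>0$, the measures $d\gamma_\pm=(1\pm t\xi\xi')\,d\gamma_0$ are couplings with the same law of $(S,T)$ as $\gamma$. They have the same value of $\int\|x\|^2\|y\|^2$ as $\gamma$, and $\mathbf P\bM_{\gamma_\pm}\mathbf Q=\bM$. Moreover,
\[
u^\intercal(\bM_{\gamma_+}-\bM_{\gamma_-})v=2t\,\mathbb E\big[\mathbb E[\xi^2\mid S]\,\mathbb E[\xi'^2\mid T]\big]>0 .
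\]
For one of the two signs, therefore,
\[
\|\bM_{\gamma_\pm}\|_{\mathrm F}^2\ge\|\bM\|_{\mathrm F}^2+(u^\intercal\bM_{\gamma_\pm}v)^2>\|\bM\|_{\mathrm F}^2 .
\]
By \eqref{eq:quad}, this contradicts the optimality of $\gamma$. \qed

\end{document}
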